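# Telling inelastic from diffractive final states in the black-body regime of small-$x$ deep-inelastic scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the leading-hadron spectra of diffractive and inelastic deep-inelastic scattering off a heavy nucleus in the black-body limit, where the saturation scale $Q_s$ is much larger than $Q$. Within the eikonal approximation and leading-power collinear factorization, we sum $\ln(Q_s^2/Q^2)$ to all orders with next-to-leading logarithmic accuracy. The two spectra, which coincide in the dipole approximation, turn out to be different. To leading-logarithmic accuracy the inelastic final state has the longitudinal distributions of $e^+e^-$ annihilation at a mass reflected about $Q_s$. As $Q_s\to\infty$, the diffractive share of the $N$th moment of the spectrum tends to $\min\{1,(1+d_N)/2\}$ instead of $1/2$, where $d_N$ is a one-loop anomalous dimension. This limit is independent of the hadron species, the fragmentation functions and the model of the target.

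---

Gribov showed in 1969 [1] that a nucleus which absorbs every hadronic fluctuation of a photon has structure functions fixed by $e^+e^-$ annihilation. Frankfurt, Guzey, McDermott and Strikman [2] extended this black-body limit (BBL) of deep-inelastic scattering (DIS) to final states. They found that the diffractive system decays like a timelike photon, and that leading hadrons are much rarer than in the leading-twist approximation (LTA). Their spectrum is that of an independently fragmenting $q\bar q$ pair. It is the same in diffractive and inelastic events and does not depend on the collision energy. Gluon emission in the photon wave function and parton energy loss were left out, although both were expected to soften the spectrum (see also [3]).

Iancu, Mueller, Triantafyllopoulos and Wei [4] later studied the spectrum integrated over transverse momentum at leading order in the color glass condensate. They also found equal elastic and inelastic contributions in the black regime. One-loop corrections are now known for inclusive hadron and jet production [5], diffractive hadron production [6] and energy flow [7], and Sudakov logarithms have been identified at large $Q$ [8]. In the BBL a fixed order is not enough, because each power of $\alpha_s$ comes with a large logarithm $L=\ln(Q_s^2/Q^2)$. Such logarithms have been summed in the kernel of small-$x$ evolution [9] but, to our knowledge, not in the hadron spectra of DIS.

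The closest precedent concerns hadron beams. Berera et al. [10] and Dumitru, Gerland and Strikman [11] proposed that a black nucleus frees the partons of a proton, which then fragment independently. Reference [11] set both factorization scales to $Q_s$ and noted that net-baryon moments then evolve with twice the usual anomalous dimension. We use this idea. A photon differs from a proton in that its parton content is calculable and its shadow is itself a hard final state.

Here we obtain both spectra with next-to-leading logarithmic (NLL) accuracy, that is, all terms $\alpha\,\alpha_s^nL^{n+1}$ and $\alpha\,\alpha_s^nL^{n}$ [Eqs. (5) and (11)]. We then deduce a reflection law relating the two final states [Eq. (14)] and the limiting diffractive share of leading hadrons [Eq. (20)].

We rely on three standard ingredients. First, the nucleus acts at light-cone time $x^+=0$ through a unitary operator $\hat S$, which multiplies each parton by its Wilson line. An overbar denotes the target average, which includes small-$x$ evolution. Second, the nucleus is black beyond a single length $1/Q_s$. Up to power corrections, the average of a product of Wilson lines vanishes unless they form color-neutral groups of that size.

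Third, collinear singularities factorize at leading power, with $Q_s$ as the hard scale. For a dilute projectile this is the hybrid formula [12,13]: the cross section is a convolution of $\overline{\rm MS}$ parton distributions and fragmentation functions with a finite coefficient built from Wilson-line correlators. It has been established at one loop [13]. Below we give the power counting for our case and check it at one loop. We do not claim an all-order proof of factorization, and our all-order results rest on it.

We work per unit area of a homogeneous, isotropic nucleus, with a fixed number $n_f$ of massless flavors. Photons are transverse unless stated otherwise. Let $z$ be the fraction of the photon plus momentum carried by a hadron of a chosen species, and define

$$
\Sigma(N)=\int_0^1dz\,z^{N-1}\frac{d\sigma^h}{dz},\qquad N\ge2\ \text{fixed}.
$$

Let $|\psi\rangle$ be the hadronic part of the photon state, and let $O=\sum_hz_h^{N-1}$ act on the outgoing hadrons. The scattered state is $(\hat S-1)|\psi\rangle$, and its target average is the coherent diffractive amplitude [14]. The diffractive part, and the remainder, which we call inelastic, are therefore

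$$
\Sigma_D=\langle\psi|(1-\bar S)^\dagger O(1-\bar S)|\psi\rangle,\qquad
\Sigma_I=\langle\psi|\,\overline{\hat S^\dagger O\hat S}-\bar S^\dagger O\bar S\,|\psi\rangle .
\tag{1}
$$

We do not count triple-Pomeron masses, $\alpha_s\ln(M^2/Q_s^2)\gtrsim1$, as diffractive. Including them [15] would only change the constants $\mu_D$ and $\mu_I$ defined below.

It is useful to begin with the $q\bar q$ approximation [16]. Let $D_b(N)$ be the moments of the fragmentation functions and $p(y)=y^2+(1-y)^2$. Put $k_b(y)=(\alpha/2\pi)N_ce_b^2\,p(y)$ for quarks and antiquarks, and $k_g=0$. Then

$$
\Sigma^{\rm Born}_{D,I}=\sum_bD_b(N)\int_0^1dy\,y^{N-1}k_b(y)\int_0^\infty dr^2\,\bar Q^2K_1^2(\bar Qr)\,w_{D,I}(r).
\tag{2}
$$

Here $\bar Q^2=y(1-y)Q^2$, $w_D=(1-S)^2$ and $w_I=1-S^2$, where $S(r)$ is the dipole $S$ matrix. To any profile $w$ with $w(0)=0$ and $w(\infty)=1$ we assign a scale $\mu_w\sim Q_s$ by

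$$
\ln\mu_w^2=\int_0^\infty dr\,w'(r)\ln\frac{c_0^2}{r^2},\qquad c_0=2e^{-\gamma_E}.
\tag{3}
$$

At small $s$ one has $\int_s^\infty2s'K_1^2\,ds'=s^2(K_0K_2-K_1^2)\to\ln(c_0^2/s^2)-1$. Integration by parts then gives

$$
\int_0^\infty dr^2\,\bar Q^2K_1^2(\bar Qr)\,w_{D,I}(r)=\ln\frac{\mu_{D,I}^2}{y(1-y)Q^2}-1 ,
\tag{4}
$$

up to powers of $Q/Q_s$, which we drop throughout. The coefficient of $L$ is the same in both channels, as found in [2,4].

Consider now diffraction to all orders. Write the operator in $\Sigma_D$ as $O$ plus terms containing $\bar S$. The expectation value of $O$ is Gribov's integral over masses $M$, weighted with the hadron spectrum of $e^+e^-$ annihilation [1,2]. Split this integral at some $M_0\sim Q_s$. The part above $M_0$ and the terms containing $\bar S$ involve only states of size $\lesssim1/Q_s$. Their sum is a short-distance coefficient, free of $L$, times $D_b(N,M_0)$. At NLL accuracy only the Born value of this coefficient is needed.

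The Born value follows from Eq. (4) and from $\int_0^{M_0^2}dM^2M^2/(M^2+Q^2)^2=\ln(M_0^2/Q^2)-1$. It is

$$
\int_0^1dy\,y^{N-1}k_b(y)\ln\frac{\mu_D^2}{y(1-y)M_0^2}.
$$

We choose $M_0=M_N$ so that it vanishes, and obtain

$$
\Sigma_D(N)=\frac{\alpha}{3\pi}\int_0^{M_N^2}\frac{M^2\,dM^2}{(M^2+Q^2)^2}\,R(M)\,n_T(N;M),
\tag{5}
$$

$$
\ln\frac{M_N^2}{\mu_D^2}=-\frac{\int_0^1dy\,y^{N-1}p(y)\ln[y(1-y)]}{\int_0^1dy\,y^{N-1}p(y)} .
$$

Here $R=\sigma_{e^+e^-\to{\rm hadrons}}/\sigma_{e^+e^-\to\mu^+\mu^-}$. The function $n_T(N;M)$ is the moment of the multiplicity in $z=(E+p_\parallel)/M$ in annihilation at energy $M$, with $p_\parallel$ taken along the beam. At leading order, $(\alpha/3\pi)R\,n_T=\sum_bk_b(N)D_b(N,M)$. Equation (5) is the diffractive formula of [2] with its upper limit now determined.

The inelastic channel behaves differently. States of overall size $\lesssim1/Q_s$ again give a short-distance term. For larger states $\bar S=0$, and only $\overline{\hat S^\dagger O\hat S}$ remains. Write $O=\sum_bD_b\,\Omega\,\hat n_b\,\Omega^\dagger$, where $\hat n_b$ counts partons $b$ with the $(N-1)$th power of their momentum fraction, and $\Omega$ describes evolution behind the target.

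Since $\hat n_b$ is a one-body operator, $\Omega\hat n_b\Omega^\dagger$ is a sum of connected terms. The Wilson lines of partons that do not enter a given term cancel by unitarity, and the others must form neutral groups of size $1/Q_s$. A single group is local on the scale of the state, so its expansion begins with the operators $\hat n_a$.

Two groups at a distance $r\gg1/Q_s$ must be linked by an exchange. Moving a momentum fraction $\omega$ across this distance displaces the partons involved by about $\omega r$. Such an exchange thus requires either $\omega\lesssim1/(Q_sr)$ or a phase space smaller by a power of $Q_sr$. In the limit $\omega\to0$ it commutes with $\hat n_b$ and cancels between $\Omega$ and $\Omega^\dagger$. The leading power therefore involves only $f_a=\langle\psi|\hat n_a|\psi\rangle$, the parton distributions of the photon.

This can be seen explicitly at order $\alpha_s$ for a dipole of size $r\gg1/Q_s$. There are three kinds of real terms, and the virtual terms are classified in the same way.

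(a) The gluon is emitted before the target in both the amplitude and its conjugate. All Wilson lines cancel, and the result is the one-loop correction to $f_a$.

(b) It is emitted after the target in both. For a common emitter the Wilson lines cancel again, leaving the collinear integral of fragmentation. For different emitters, recoil separates the lines unless the gluon is soft. For a soft gluon, the Fierz identity reduces the color factor to an adjoint dipole of size $r$, which vanishes.

(c) Emissions before and after the target interfere. The line of the parton that does not emit after the target cancels. The three remaining lines must lie within $1/Q_s$ of one another. There the $q\bar qg$ wave function factorizes into the $q\bar q$ wave function and a collinear splitting amplitude.

The one-loop coefficient is thus that of an isolated parton crossing the nucleus, and we now compute it in all channels. Let $a$ split into $b$ and $c$, with momentum fractions $\xi$ and $1-\xi$ and separation $\boldsymbol\rho$. The amplitude is the splitting wave function times the color operator $(V_b\otimes V_c)\Gamma-\Gamma V_a$. Here $\Gamma$ is the color vertex, and the Wilson lines $V_a,V_b,V_c$ sit at $0$, $(1-\xi)\boldsymbol\rho$ and $-\xi\boldsymbol\rho$.

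Integration over all transverse momenta identifies the coordinates in the amplitude and its conjugate. The normalized square of the color operator is then $2(1-S_{ba})$, where

$$
S_{ba}(\xi,\rho)={\rm Re}\,\frac{\overline{{\rm tr}\,[V_a^\dagger\Gamma^\dagger(V_b\otimes V_c)\Gamma]}}{{\rm tr}\,\Gamma^\dagger\Gamma}
$$

is the three-body correlator familiar from [13,17].

In $2-2\epsilon$ transverse dimensions, the Fourier transform of the splitting amplitude $\ell^i/\boldsymbol\ell^2$ has modulus $\Gamma_E(1-\epsilon)/(2\pi^{1-\epsilon}\rho^{1-2\epsilon})$, with $\Gamma_E$ the Euler function. With the $\overline{\rm MS}$ coupling $a_s=\alpha_s/2\pi$, the splitting probability is, up to relative $O(\epsilon^2)$,

$$
d{\cal P}_{ba}=a_s\,[\hat P_{ba}(\xi)-\epsilon P'_{ba}(\xi)]\,d\xi\,\frac{d\rho^2}{\rho^2}\left(\frac{\mu^2\rho^2}{c_0^2}\right)^{\epsilon}2\,[1-S_{ba}(\xi,\rho)] .
\tag{6}
$$

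The $\hat P_{ba}$ are the unregularized one-loop DGLAP kernels. Their $O(\epsilon)$ parts are $P'_{qq}=C_F(1-\xi)$, $P'_{gq}=C_F\xi$, $P'_{qg}=\xi(1-\xi)$ and $P'_{gg}=0$. For $\epsilon<0$, integration by parts gives

$$
\int_0^\infty\frac{d\rho^2}{\rho^2}\left(\frac{\mu^2\rho^2}{c_0^2}\right)^{\epsilon}w(\rho)=-\frac1\epsilon+\ln\frac{\mu_w^2}{\mu^2}+O(\epsilon).
\tag{7}
$$

The virtual correction is diagonal in parton type and independent of $N$, so momentum conservation at $N=2$ fixes it. The total pole is then $-2a_sP_{ba}(N)/\epsilon$, where $P(N)$ is the usual matrix of DGLAP moments. One half is absorbed into $f_a$ and the other into $D_b$. The finite remainder is $a_sC_{ba}$, with

$$
C_{ba}(N)=2\int_0^1d\xi\Big[\xi^{N-1}c_{ba}(\xi)-\delta_{ba}\,\xi\sum_ec_{ea}(\xi)\Big],\qquad
c_{ba}=\hat P_{ba}\ln\frac{\mu_{ba}^2(\xi)}{\mu^2}+P'_{ba}.
\tag{8}
$$

Here $\mu_{ba}(\xi)$ is the scale (3) for $w=1-S_{ba}$, and $e$ runs over all partons. As $\xi\to1$, $S_{aa}$ becomes the adjoint dipole, so $\mu_{aa}$ stays finite and the two soft poles cancel. No rapidity divergence remains.

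The photon distributions and the fragmentation functions obey

$$
\frac{df}{d\ln\mu^2}=k+a_sPf+\dots,\qquad \frac{dD}{d\ln\mu^2}=a_sP^{T}D+\dots ,
\tag{9}
$$

where the dots stand for the known two-loop kernels [18], which are needed at NLL accuracy. For $Q\gg\Lambda_{\rm QCD}$ the boundary condition is perturbative [19]. Put $k'_b(y)=(\alpha/2\pi)N_ce_b^2\,2y(1-y)$. Minimal subtraction in the integral of $(k_b-\epsilon k_b')\,\boldsymbol\ell^2/(\boldsymbol\ell^2+\bar Q^2)^2$ over transverse momentum gives

$$
f_b(y,\mu)=k_b(y)\Big[\ln\frac{\mu^2}{y(1-y)Q^2}-1\Big]-k_b'(y),\qquad \mu\sim Q .
\tag{10}
$$

Subtracting this from the Born result (4) fixes the short-distance term. We arrive at

$$
\Sigma_I(N)=\sum_{a,b}D_b(N,\mu)\big[\delta_{ba}+a_s(\mu)C_{ba}(N)\big]f_a(N,\mu)
+\sum_bD_b(N,\mu)\Big[k_b(N)\ln\frac{\mu_I^2}{\mu^2}+k_b'(N)\Big],
\tag{11}
$$

with $\mu\sim Q_s$. All large logarithms now reside in $f$ and $D$. For $\alpha_sL\sim1$ one has $f\sim\alpha/\alpha_s$, and the omitted terms are of order $\alpha\alpha_sD$. As a check, $dC/d\ln\mu^2=-2P$, so Eq. (11) is independent of $\mu$ to this accuracy.

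The target enters Eqs. (5) and (11) only through $\mu_D$, $\mu_I$ and $\mu_{ba}(\xi)$. As an example, take Gaussian averaging with $S=e^{-Q_s^2r^2/4}$. Each pair of lines contributes $-T_i\cdot T_j\,r_{ij}^2$ to the exponent, so that $S_{ba}=\exp[-\kappa Q_s^2\rho^2/(4C_F)]$. In terms of the Casimirs of the three partons, $\kappa=(1-\xi)C_b+\xi C_c-\xi(1-\xi)C_a$. Equation (3) then gives

$$
\mu_I^2=4\mu_D^2=2e^{-\gamma_E}Q_s^2,\qquad \mu_{ba}^2=e^{-\gamma_E}Q_s^2\,\kappa/C_F .
\tag{12}
$$

The meaning of these formulas is clearest at leading-logarithmic (LL) accuracy. Define $\tau(\mu)=\int^{\mu^2}a_s\,d\ln\mu'^2$ and $\tau_s=\tau(Q_s)$. Equations (9) give $f(Q_s)=\int d\ln M^2\,e^{[\tau_s-\tau(M)]P}k$ and $D(\tau+\tau')=e^{\tau'P^T}D(\tau)$. Hence

$$
\Sigma_D=\int_{Q^2}^{Q_s^2}\frac{dM^2}{M^2}\;k\cdot D\big(\tau(M)\big),\qquad
\Sigma_I=\int_{Q^2}^{Q_s^2}\frac{dM^2}{M^2}\;k\cdot D\big(2\tau_s-\tau(M)\big).
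\tag{13}
$$

In the shadow, emissions with transverse momenta between $M$ and $Q_s$ cancel between the initial and the final state. In an inelastic event the target destroys this cancellation, and both emissions occur. This is the energy loss omitted in [2]. Expanded about $D(Q)$, the two spectra have the terms $\tfrac12a_sL^2\,k\cdot P^TD$ and $\tfrac32a_sL^2\,k\cdot P^TD$, respectively.

Equation (13) extends to any number of leading hadrons. Replace $O$ by $\prod_hu(z_h)$, with $u=1$ near $z=0$. The power counting above then gives one independent group for each incoming parton.

At LL accuracy, the joint distribution of momentum fractions is generated by the same Markov branching process in spacelike and timelike cascades, with rates $\hat P_{ba}\,d\xi\,d\tau$ [20]. A pair created at the scale $M$ branches for a time $\tau_s-\tau(M)$ before it reaches the target. Each of its partons then fragments from $\tau_s$. The rates do not depend on $\tau$, so the two stages compose into a single cascade that starts at $2\tau_s-\tau(M)$.

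Let $W_T[u;M]$ be the average of $\prod_hu(z_h)$ in $e^+e^-$ annihilation at energy $M$. We obtain the reflection law

$$
\begin{aligned}
\sigma_D[u]&=\frac{\alpha R}{3\pi}\int_{Q^2}^{Q_s^2}\frac{dM^2}{M^2}\,W_T[u;M],\\
\sigma_I[u]&=\frac{\alpha R}{3\pi}\int_{Q^2}^{Q_s^2}\frac{dM^2}{M^2}\,W_T[u;\tilde M],
\qquad \alpha_s(\tilde M)\,\alpha_s(M)=\alpha_s^2(Q_s).
\end{aligned}
\tag{14}
$$

The last relation follows from $\tau=-(2/\beta_0)\ln\alpha_s+{\rm const}$, where $\beta_0=11-2n_f/3$. For a fixed coupling it would be replaced by the inversion $\tilde M=Q_s^2/M$. Annihilation thus determines the longitudinal structure of both halves of the cross section. Masses below $Q_s$ describe diffraction, and masses above $Q_s$ describe absorption.

For longitudinal photons the Born distribution is $(\alpha/2\pi)N_ce_b^2\,4y(1-y)$ and has no logarithm, so the pair is created at $M\sim Q$. The same composition gives

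$$
\sigma^L_D[u]=\frac{\alpha R}{3\pi}W_L[u;Q],\qquad \sigma^L_I[u]=\frac{\alpha R}{3\pi}W_L[u;\tilde Q].
\tag{15}
$$

Here $W_L$ is $W_T$ with the pair distribution $\tfrac32p(y)$ replaced by $6y(1-y)$. These terms are of the same order as the NLL terms for transverse photons.

An immediate consequence is an ordering of the spectra per event, $n_D(z)$ and $n_I(z)$. Suppose that at the chosen $z$ the annihilation spectrum $n_T(z;M)$ decreases with $M$ between $Q$ and $\tilde Q$, as it does for leading hadrons. Averaging over $\ln M^2$ in Eq. (14) gives

$$
n_I(z)\le n_T(z;Q_s)\le n_D(z)\le n_T(z;Q).
\tag{16}
$$

The last member is the prediction of [2], which becomes an upper bound.

For nonsinglet combinations the fragmentation functions cancel altogether. By isospin, the yield of $K^++K^--2K^0_S$ is such a combination [21]. Its moments scale as $\alpha_s^{\delta}$, with $\delta=-2P_{qq}(N)/\beta_0$. With $\eta=\alpha_s(Q_s)/\alpha_s(Q)$, the LL integrals give

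$$
\frac{\Sigma_I}{\Sigma_D}=\frac{1-\delta}{1+\delta}\,\frac{1-\eta^{1+\delta}}{1-\eta^{1-\delta}},\qquad
\frac{\Sigma^L_I}{\Sigma^L_D}=\eta^{2\delta}.
\tag{17}
$$

Finally, consider the strict BBL, $Q_s\to\infty$ at fixed $Q$, for any hadron species. Let $t=\ln(\mu^2/\Lambda_{\rm QCD}^2)$, so that $a_s=2/(\beta_0t)+O(t^{-2}\ln t)$. The matrix $P(N)$ is diagonalizable with real eigenvalues. Its off-diagonal entries are nonnegative and connect all partons. By the Perron–Frobenius theorem, its largest eigenvalue is simple and has a positive left eigenvector $v$. We write this eigenvalue as $-\beta_0d_N/2$, where

$$
d_N=-\frac1{\beta_0}\Big[P_{qq}+P_{gg}+\sqrt{(P_{qq}-P_{gg})^2+8n_fP_{qg}P_{gq}}\Big].
\tag{18}
$$

The columns of $P$ sum to zero at $N=2$ and to negative numbers for $N>2$. Hence $d_2=0$, and $d_N>0$ for $N>2$.

Higher-order corrections to the homogeneous kernels in Eq. (9) are $O(t^{-2}\ln t)$. Being integrable in $t$, they do not change the leading powers [22]. Therefore

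$$
D=t^{-d_N}\,[c\,v+o(1)],\qquad f=t\,(1-2P/\beta_0)^{-1}k+o(t).
$$

The second formula is Witten's asymptotic solution [23]. The constant $c$ is positive. Indeed, if it vanished, the direction of $D$ would approach the span of the other eigenvectors of $P^T$. Every nonzero vector in that span has components of both signs, whereas fragmentation moments are positive.

At $t_s=t(Q_s)\to\infty$, the coefficient $a_sC$ and the last term of Eq. (11) become negligible. For $d_N<1$ we find

$$
\Sigma_I\simeq D\cdot f\simeq\frac{c\,(v\cdot k)}{1+d_N}\,t_s^{1-d_N},\qquad
\Sigma_D\simeq\int^{t_s}dt\;k\cdot D\simeq\frac{c\,(v\cdot k)}{1-d_N}\,t_s^{1-d_N}.
\tag{19}
$$

The first formula also holds for $d_N\ge1$. At $d_N=1$, $\Sigma_I$ tends to a constant while $\Sigma_D$ grows like $\ln t_s$. For $d_N>1$, $\Sigma_I$ vanishes while $\Sigma_D$ tends to a positive constant. In all cases

$$
\lim_{Q_s\to\infty}\frac{\Sigma_D(N)}{\Sigma_D(N)+\Sigma_I(N)}=\min\Big\{1,\ \frac{1+d_N}{2}\Big\}.
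\tag{20}
$$

Within the stated framework this limit has no higher-order corrections. It also holds for real photons, since $Q$ affects only constants of integration.

For $n_f=4$ and $N=2,3,4,5,6$, Eq. (18) gives $d_N=0,\ 0.609,\ 0.817,\ 0.960,\ 1.074$. The corresponding diffractive shares are $1/2,\ 0.80,\ 0.91,\ 0.98$ and $1$. There is no conflict with the bound $\sigma_D\le\sigma_{\rm tot}/2$ [14]. That bound concerns the total cross section, which is the $N=2$ moment summed over all hadrons.

The inequality of the two spectra is a useful signal. In the LTA, a struck quark of given flavor fragments in the same way, at leading order, whether or not there is a rapidity gap. In the dipole approximation to the BBL, the spectra per event also agree, up to terms of order $1/L$. According to Eq. (16), they should instead separate as $Q_s$ grows at fixed $Q$, that is, with increasing energy or nuclear thickness.

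The limit (20) is approached only logarithmically. At accessible energies $L$ is modest and the constants matter. For instance, $\mu_I>\mu_D$ in Eq. (12) favors the inelastic rate. A comparison with data should therefore use Eqs. (5) and (11), normalized per event and integrated over impact parameter. We have not made such a numerical study. Our formulas also do not cover the nuclear edge or the endpoint $z\to1$, where logarithms of $N$ must be summed as well.

In summary, we have computed the gluon radiation and energy loss missing from earlier black-body predictions for leading hadrons, to all orders in $\alpha_s\ln(Q_s^2/Q^2)$ and with NLL accuracy. The inelastic final state is that of $e^+e^-$ annihilation at a mass reflected about the saturation scale, at LL accuracy and in its longitudinal distributions. Although diffraction remains half of the cross section, it asymptotically supplies the fraction (20) of the leading-hadron moments, and all of the sufficiently high ones.
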